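\documentclass[10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\M}[1]{\overline{M}_{0,#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

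\title[On the deformation space of the rational $n$-fold point]{On the deformation space of the rational $n$-fold point\\ and the singularities of moduli of seminormal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all $n$ and in every characteristic, the base of the miniversal deformation of the $n$ coordinate axes is a normal Cohen--Macaulay variety with a small rational resolution. It follows that the stack of reduced curves is normal and Cohen--Macaulay at every seminormal curve, and that so is every modular compactification of $M_{0,n}$.
\end{abstract}

\maketitle

\section{Introduction}

The local structure of a moduli space of reduced curves is determined by the singularities that the curves are allowed to have. Nodes deform without obstruction, and so the stack of stable curves is smooth. At the other extreme, there are reduced curves that cannot be smoothed at all \cite{Pinkham}.

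The first class beyond nodal curves is that of \emph{seminormal} curves. Their singular points are the \emph{rational $n$-fold points}, formally isomorphic to the origin of the union of the coordinate axes
\[
\Spec A_0,\qquad A_0=\kk[x_1,\dots,x_n]/(x_ix_j \,:\, i\neq j).
\]
These are the only singularities that occur on connected reduced curves of arithmetic genus zero. Their deformation spaces are therefore the local models for the modular compactifications of $M_{0,n}$ studied by Smyth \cite{Smyth}, and for Hilbert schemes of reduced rational curves such as the one in \cite{CS}.

For $n\ge 3$, the base $B_n=\Spec R_n$ of the miniversal deformation of $A_0$ has coordinates $a_{ij}$, for $i\ne j$, normalized by $a_{i,i+1}=0$ (indices modulo $n$). It is cut out by the quadrics
\begin{equation}\label{eq:Rim}
(a_{ik}-a_{ij})(a_{jk}-a_{ji})=(a_{il}-a_{ij})(a_{jl}-a_{ji}),\qquad i,j,k,l \text{ distinct}.
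\end{equation}
These equations go back to Rim, and were studied by Stevens \cite{Stevens} and by de Jong and van Straten \cite{dJvS}. They appear again in Boggi's work on the Kontsevich compactification of $M_{0,n}$ \cite{Boggi}, and in Polishchuk's description of $B_n$ as a moduli space of curves and of $A_\infty$-structures \cite{Pol}. It is known that $B_n$ is irreducible, since reduced curves of genus zero can be smoothed, and that $B_4$ is the cone over $\PP^1\times\PP^3$. The basic problem is to determine how singular $B_n$ is: whether it is reduced, normal, or Cohen--Macaulay. As far as we know, all three questions have remained open for general $n$.

We answer them by comparing $R_n$ with a ring of sections on $\M{n}$. Let $\LL_i$ be the $i$-th cotangent line bundle, and write $\LL^d=\LL_1^{d_1}\otimes\cdots\otimes\LL_n^{d_n}$ for $d\in\ZZ^n$. Let $T_n$ be the total space of $\bigoplus_i\LL_i^\vee$.

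\begin{thm}\label{thm:main}
Let $n\geq 3$, and let $\kk$ be an algebraically closed field of any characteristic.
\begin{enumerate}
\item[(a)] There is an isomorphism of $\NN^n$-graded algebras
\[
R_n\;\cong\;\bigoplus_{d\in\NN^n}H^0(\M{n},\LL^d).
\]
\item[(b)] The scheme $B_n$ is integral, normal and Cohen--Macaulay. It has dimension $2n-3$, and multiplicity $n^{n-3}$ at the origin.
\item[(c)] The induced map $\rho\colon T_n\to B_n$ is a rational resolution. That is, $\rho$ is projective and birational, $\rho_*\Oo_{T_n}=\Oo_{B_n}$, and $R^q\rho_*\Oo_{T_n}=R^q\rho_*\omega_{T_n}=0$ for $q>0$.
\end{enumerate}
\end{thm}

By Corollary \ref{cor:small} the resolution is small, so the class group of $B_n$ is $\Pic(\M{n})$. By Corollary \ref{cor:stack}, in every genus the stack of reduced pointed curves is normal and Cohen--Macaulay at each seminormal curve, with rational singularities in characteristic zero. Corollaries \ref{cor:genus0} and \ref{cor:hilb} give the same conclusions for all modular compactifications of $M_{0,n}$, and for Hilbert schemes of reduced curves of genus zero on homogeneous varieties.

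The closest earlier result concerns the elliptic $n$-fold point. Lekili and Polishchuk \cite{LP} proved that the corresponding moduli spaces are normal and Gorenstein, by identifying each with the universal affine curve over the previous one. This induction is not available for $B_n$, whose dimension grows by two at each step. Part (a) also says that \eqref{eq:Rim} generates the multihomogeneous ideal of the image of $\M{n}$ under the product of all $n$ Kapranov maps $\M{n}\to\PP^{n-3}$ \cite{Kap}. Equations for a different map, the embedding of $\M{n}$ in $\PP^1\times\cdots\times\PP^{n-3}$, are studied in \cite{KT,MR}.

\smallskip
The proof has three steps. The first is a vanishing theorem for the bundles $\LL^d$ (Proposition \ref{prop:van}). For $d\ge 0$, the vanishing of higher cohomology is due to Pandharipande \cite{Pan}, and the Euler characteristic was put in closed form by Lee \cite{Lee}. We need to allow one negative exponent and, for the Cohen--Macaulay property, to allow all exponents to be negative. Both cases follow from a filtration of the boundary in which the components are ordered so that negative exponents do not accumulate on one factor.

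The second step is the Koszul complex argument of Mumford and Green \cite{Mum,Green}, applied to one cotangent line at a time. It shows that the ring of sections is generated in degree one, and that its relations have degree at most one in $\LL_n$. In the third step we treat these remaining degrees. There, sections are functions or differentials on the universal curve, and filtering them by order of pole accounts exactly for the equations \eqref{eq:Rim}.

Notation is set in \S\ref{sec:background}. For completeness, we prove in \S\ref{sec:versal} that $B_n$ is the miniversal base. The vanishing theorem is in \S\ref{sec:prep}, Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and the corollaries are proved in \S\ref{sec:cor}. We end with examples in \S\ref{sec:examples} and questions in \S\ref{sec:questions}.

\section{Background}\label{sec:background}

We work over $\kk$. We write $[n]=\{1,\dots,n\}$ and $\NN=\ZZ_{\geq 0}$, and $e_1,\dots,e_n$ is the standard basis of $\ZZ^n$. Inequalities between vectors are read entry by entry.

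\subsection{Boundary divisors and cotangent lines}\label{sec:M0n}
We use the following facts from \cite{Knudsen,Keel}. The variety $\M{n}$ is smooth and projective of dimension $n-3$, and its boundary is a simple normal crossing divisor. The components of the boundary are
\[
\delta_A=\delta_{A^c}\cong\M{A\cup\{*\}}\times\M{A^c\cup\{*\}},\qquad A\subset[n],\quad 2\le |A|\le n-2 .
\]
If $A\cap A'\neq\emptyset$ and $A\cup A'\ne[n]$, then $\delta_A$ and $\delta_{A'}$ meet only when one of the two sets contains the other. If $A'\subsetneq A$, then $\delta_{A'}$ restricts to $\delta_A$ as the pullback of the divisor $\delta_{A'}$ of the first factor. The bundle $\LL_j$ restricts to the $j$-th cotangent line of the factor that carries the point $P_j$.

For $n\ge4$, the map $\pi\colon\M{n}\to\M{n-1}$ forgetting $P_n$ is the universal curve. It has disjoint sections $\sigma_1,\dots,\sigma_{n-1}$, the conormal bundle of $\sigma_j$ is $\LL_j$, and
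\begin{equation}\label{eq:compare}
\LL_j\cong(\pi^*\LL_j)(\sigma_j)\quad (j<n),\qquad \LL_n\cong\omega_\pi(\sigma_1+\dots+\sigma_{n-1}).
\end{equation}

\subsection{Sections of the cotangent lines}\label{sec:sections}
These are the sections that define Kapranov's maps \cite{Kap}. Let $i,j,k$ be distinct. A stable curve $C$ of genus zero has a unique section of $\omega_C(P_j+P_k)$ with residue $1$ at $P_j$ and $-1$ at $P_k$. Its value at $P_i$ defines $s^i_{jk}\in H^0(\M{n},\LL_i)$, and we put $s^i_{jj}=0$. On $\PP^1$, with marked points $z_1,\dots,z_n$,
\[
s^i_{jk}=\Big(\frac1{z_i-z_j}-\frac1{z_i-z_k}\Big)dz_i .
\]
It follows that
\begin{equation}\label{eq:srel}
s^i_{jk}+s^i_{kl}=s^i_{jl},\qquad s^i_{kj}\,s^j_{ki}=-\frac{dz_i\,dz_j}{(z_i-z_j)^2}.
\end{equation}
The section $s^i_{jk}$ comes from a nonzero vector of the line $\LL_i$ over the point $\M{\{i,j,k\}}$. Iterating \eqref{eq:compare} therefore gives
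\begin{equation}\label{eq:div}
\operatorname{div}(s^i_{jk})=\sum_{i\in A,\ j,k\notin A}\delta_A,\qquad\text{and hence}\qquad \LL_i\otimes\LL_j\cong\Oo\Big(\sum_{i\in A,\ j\notin A}\delta_A\Big).
\end{equation}

Let $C_i$ be the component of $C$ containing $P_i$, and let $\bar P_j$ be the special point of $C_i$ nearest to $P_j$. A nonzero tangent vector $v_i$ at $P_i$ is equivalent to an affine coordinate $x$ on $C_i\setminus\{P_i\}$, taken up to translation: the vector $c\,\partial_z$ at $z_i$ corresponds to $x=c/(z_i-z)$. In this coordinate,
\begin{equation}\label{eq:coord}
\langle s^i_{jk},v_i\rangle=x(\bar P_j)-x(\bar P_k).
\end{equation}
Since $C_i$ has at least two special points besides $P_i$, the sections $s^i_{jk}$ generate $\LL_i$.

\subsection{The two rings}\label{sec:rings}
Let $V_i$ be the vector space spanned by symbols $u^i_{jk}$, for $j,k\in[n]\setminus\{i\}$, subject to $u^i_{jk}+u^i_{kl}=u^i_{jl}$. It has dimension $n-2$. Setting $a_{ij}=u^i_{j,i+1}$, so that $u^i_{jk}=a_{ij}-a_{ik}$, we can write the ring of the introduction symmetrically as
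\[
R_n=\Sym(V_1\oplus\dots\oplus V_n)\big/\big(u^i_{kj}u^j_{ki}-u^i_{lj}u^j_{li}\ :\ i,j,k,l\text{ distinct}\big).
\]
We grade $R_n$ by $\NN^n$, with $V_i$ in degree $e_i$. We write $b_{ij}=b_{ji}\in R_n$ for the common value of the products $u^i_{kj}u^j_{ki}$. By \eqref{eq:srel}, there is a homomorphism of graded algebras
\begin{equation}\label{eq:phi}
\phi\colon R_n\longrightarrow S_n:=\bigoplus_{d\in\NN^n}H^0(\M{n},\LL^d),\qquad u^i_{jk}\longmapsto s^i_{jk}.
\end{equation}

\subsection{Euler characteristics}
Lee's formula \cite{Lee} states that
\begin{equation}\label{eq:Lee}
\sum_{d\in\NN^n}\chi(\M{n},\LL^d)\,t^d=\Big(1+\sum_{i=1}^n\frac{t_i}{1-t_i}\Big)^{n-3}\prod_{i=1}^n\frac1{1-t_i}.
\end{equation}
It holds over any field, because $\M{n}$ is smooth and projective over $\ZZ$.

\section{The miniversal deformation}\label{sec:versal}

The results of this section are known (see \cite{Stevens,dJvS,Pol}).

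\subsection{The family}
Define
\[
\Aa_n=R_n[x_1,\dots,x_n]/(F_{ij}\,:\,i\ne j),\qquad F_{ij}=(x_i-a_{ij})(x_j-a_{ji})-b_{ij}.
\]
This ring is graded, with $x_i$ in degree $e_i$, and its fiber over the origin of $B_n$ is $A_0$. For distinct $i,j,k$, put
\[
\alpha=a_{ik}-a_{ij},\quad \beta=a_{jk}-a_{ji},\quad \gamma=a_{ki}-a_{kj},\quad X=x_i-a_{ij},\quad Z=x_k-a_{kj}.
\]
The following identity holds for arbitrary values of the $a_{ij}$ and of the $b_{ij}=b_{ji}$:
\begin{equation}\label{eq:syz}
ZF_{ij}-XF_{jk}-\beta F_{ik}=(b_{jk}+\beta\gamma)X+(\alpha\beta-b_{ij})Z+\beta(b_{ik}-\alpha\gamma).
\end{equation}

\begin{lemma}\label{lem:free}
The ring $\Aa_n$ is a free $R_n$-module, with basis $1$ and $x_i^m$ for $i\in[n]$ and $m\ge1$.
\end{lemma}

\begin{proof}
In $R_n$ we have $b_{ij}=\alpha\beta$, $b_{jk}=-\beta\gamma$ and $b_{ik}=\alpha\gamma$, so the right side of \eqref{eq:syz} vanishes. Thus $x_kF_{ij}-x_iF_{jk}$ is an $R_n$-linear combination of $F_{ij}$, $F_{jk}$ and $F_{ik}$. By Buchberger's criterion, the monic polynomials $F_{ij}$ form a Gr\"obner basis with leading terms $x_ix_j$.
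\end{proof}

\subsection{Versality}
Since $\Spec A_0$ is affine and smooth away from the origin, it has the same infinitesimal deformations as its completion at the origin \cite{Artin}.

\begin{proposition}\label{prop:versal}
At the origin of $B_n$, the family $\Spec\Aa_n\to B_n$ is a miniversal deformation of $A_0$.
\end{proposition}

\begin{proof}
Let $\Lambda'\to\Lambda$ be a surjection of local Artin $\kk$-algebras with one-dimensional kernel $\kk\epsilon$. Let $A'$ be a flat deformation of $A_0$ over $\Lambda'$. Suppose we are given a homomorphism $R_n\to\Lambda$ centered at the origin, and an isomorphism of deformations $\Aa_n\otimes_{R_n}\Lambda\cong A'\otimes_{\Lambda'}\Lambda$. We must lift both to $\Lambda'$.

Choose lifts $x_i\in A'$ and $a_{ij},b_{ij}\in\Lambda'$, with $b_{ij}=b_{ji}$. By flatness, $F_{ij}=\epsilon g_{ij}$ in $A'$ for a unique $g_{ij}\in A_0$. The three expressions in parentheses in \eqref{eq:syz} lie in $\kk\epsilon$, and each $a_{ij}$ annihilates $\epsilon$. Hence
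\[
x_kg_{ij}-x_ig_{jk}\in\kk x_i+\kk x_k .
\]
So $g_{ij}$ is constant on the $k$-th axis for every $k\ne i,j$, and we can write
\[
g_{ij}=c_{ij}+x_ih_{ij}(x_i)+x_jh_{ji}(x_j)
\]
with $c_{ij}\in\kk$ and with polynomials $h_{ij}$. Replace each $x_j$ by $x_j-\epsilon\sum_{i\ne j}\big(h_{ij}(x_i)-h_{ij}(0)\big)$. This makes all the $h_{ij}$ constant. Next add $\epsilon h_{ij}$ to $a_{ji}$ and $\epsilon c_{ij}$ to $b_{ij}$, so that all $F_{ij}$ vanish in $A'$. Finally, subtract $a_{i,i+1}\in\kk\epsilon$ from $x_i$ and from every $a_{ij}$. None of these changes affects the reduction to $\Lambda$.

The elements $1$ and $x_i^m$ form a $\Lambda'$-basis of $A'$, since $A'$ is flat and they reduce to a basis of $A_0$. The coefficient of $x_k$ in \eqref{eq:syz} now shows that $b_{ij}=\alpha\beta$ for all distinct $i,j,k$. So the $a_{ij}$ define a homomorphism $R_n\to\Lambda'$. The resulting map $\Aa_n\otimes_{R_n}\Lambda'\to A'$ takes a basis to a basis, which proves versality.

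For minimality, consider the first order deformation with parameters $\epsilon a_{ij}$, where $a_{ij}\in\kk$ and $a_{i,i+1}=0$. If it is trivial, there are $h_i\in A_0$ with $(x_i+\epsilon h_i)(x_j+\epsilon h_j)=0$ for $i\neq j$. This says that
\[
x_j(h_i+a_{ij})+x_i(h_j+a_{ji})=0
\]
in $A_0$. Restricting to the $j$-th axis gives $a_{ij}=-h_i(0)$. So $a_{ij}$ is independent of $j$, and is therefore zero.
\end{proof}

\section{Preparations for the proof of Theorem \ref{thm:main}}\label{sec:prep}

We give two ways to reduce the number of marked points, and then use them to prove the vanishing theorem. All statements here may be applied after relabeling the points.

\subsection{Forgetting a point}
Put $c_0=1$ and $c_1=n-2$.

\begin{lemma}\label{lem:forget}
Let $n\ge4$ and $d\in\ZZ^{n-1}$.
\begin{enumerate}
\item[(a)] Suppose $d\ge0$ and $\nu\in\{0,1\}$. Then $R^1\pi_*\LL^{(d,\nu)}=0$. The sheaf $\pi_*\LL^{(d,\nu)}$ has a filtration whose quotients are $c_\nu$ copies of $\LL^d$, and one copy of $\LL^{d-me_j}$ for each $j$ and each $1\le m\le d_j$.
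\item[(b)] Suppose $d\le0$ and $d\neq0$. Then $\pi_*\LL^{(d,0)}=0$. The sheaf $R^1\pi_*\LL^{(d,0)}$ has a filtration with one quotient $\LL^{d+me_j}$ for each $j$ and each $0\le m<-d_j$, except that one quotient with $m=0$ is omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:compare}, $\LL^{(d,\nu)}\cong\pi^*\LL^d\otimes\LL_n^{\nu}\big(\sum_jd_j\sigma_j\big)$. We have $R\pi_*\Oo=\Oo$. Taking residues trivializes $\LL_n$ along each $\sigma_j$, shows that $R^1\pi_*\LL_n=0$, and identifies $\pi_*\LL_n$ with the kernel of the sum map $\Oo^{n-1}\to\Oo$. Thus $R\pi_*\LL_n^\nu\cong\Oo^{c_\nu}$. Raising the order of the pole along $\sigma_j$ from $m-1$ to $m$ adds the quotient $\Oo(m\sigma_j)|_{\sigma_j}\cong\LL_j^{-m}$. Part (a) follows from the projection formula.

For (b), let $E=\sum_j(-d_j)\sigma_j$. The sheaf $\pi_*\Oo_E$ has a filtration with quotients $\LL_j^m$, for $0\le m<-d_j$. The natural map $\Oo\to\pi_*\Oo_E$ is split by restriction to any one section in the support of $E$. Hence $\pi_*\Oo(-E)=0$, and $R^1\pi_*\Oo(-E)$ is isomorphic to the kernel of this restriction. Now tensor with $\LL^d$.
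\end{proof}

\subsection{Restricting to the boundary}
For $A\subset[n]$ and $d\in\ZZ^n$, write $d_A$ for the restriction of $d$ to $A$. On $\M{A\cup\{*\}}$, the exponent of $\LL_*$ is written last.

\begin{lemma}\label{lem:shell}
Let $i,j,k\in[n]$ be distinct, and let $d\in\ZZ^n$. There is an exact sequence
\[
0\to\LL^{d-e_i}\to\LL^d\to\mathcal Q\to0,
\]
where $\mathcal Q$ has a filtration with one quotient for each $A\subset[n]\setminus\{j,k\}$ such that $i\in A$ and $|A|\geq2$. This quotient is the line bundle
\begin{equation}\label{eq:piece}
\LL^{(d_A-e_i,\,-1)}\boxtimes\LL^{(d_{A^c},\,0)}\qquad\text{on}\qquad\delta_A\cong\M{A\cup\{*\}}\times\M{A^c\cup\{*\}}.
\end{equation}
\end{lemma}

\begin{proof}
The first map is multiplication by $s^i_{jk}$. List the sets in the statement as $A_1,\dots,A_N$, in order of nondecreasing cardinality, and put $D_r=\delta_{A_1}+\dots+\delta_{A_r}$. By \eqref{eq:div}, $\mathcal Q=\LL^d|_{D_N}$. There are exact sequences
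\[
0\to\Oo(-D_{r-1})|_{\delta_{A_r}}\to\Oo_{D_r}\to\Oo_{D_{r-1}}\to0 .
\]
Let $A=A_r$. All the listed sets contain $i$ and omit $j$. So by \S\ref{sec:M0n}, the components of $D_{r-1}$ that meet $\delta_A$ are exactly the $\delta_{A'}$ with $i\in A'\subsetneq A$ and $|A'|\ge2$. They restrict to the boundary divisors of $\M{A\cup\{*\}}$ that separate $i$ from $*$, each with multiplicity one. By \eqref{eq:div}, applied on $\M{A\cup\{*\}}$,
\[
\Oo(-D_{r-1})|_{\delta_A}\cong(\LL_i^{-1}\otimes\LL_*^{-1})\boxtimes\Oo .
\]
When $|A|=2$ the first factor is a point, and both sides are trivial. Tensoring with $\LL^d$ gives \eqref{eq:piece}.
\end{proof}

Each factor in \eqref{eq:piece} has at least $3$ and at most $n-1$ marked points.

\subsection{The vanishing theorem}

\begin{proposition}\label{prop:van}
Let $n\geq3$ and $d\in\ZZ^n$.
\begin{enumerate}
\item[(i)] If $d_j\ge0$ for all $j\ne n$, then $H^q(\M{n},\LL^d)=0$ for $q\ge\max(1,-d_n)$.
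\item[(ii)] If $d\le0$ and at most one entry of $d$ is zero, then $H^q(\M{n},\LL^d)=0$ for $q\neq n-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements are clear for $n=3$. We let $n\ge4$ and assume them for fewer marked points.

(i) We use a second induction, on $\sum_{j\ne n}d_j$. Suppose this sum is zero, and apply Lemma \ref{lem:forget} to the map forgetting $P_1$. If $d_n\ge0$, the direct image is filtered by the bundles $\LL_n^m$ with $0\le m\le d_n$, and these have no higher cohomology. If $d_n<0$, then $H^q(\LL^d)$ is the $(q-1)$-st cohomology group of a sheaf filtered by the bundles $\LL_n^{-m}$ with $1\le m\le -d_n-1$. For $q\ge-d_n$ we have $q-1\ge m\geq1$ for each such $m$, so this group vanishes.

Now suppose $d_i\ge1$ for some $i\ne n$. Apply Lemma \ref{lem:shell} with $j=n$ and any $k\ne i,n$. In the first factor of \eqref{eq:piece}, the only negative exponent is the exponent $-1$ at $*$. So this factor has cohomology only in degree zero. The second factor carries $P_n$, and its other exponents are nonnegative. So its cohomology vanishes in degrees $q\ge\max(1,-d_n)$. By the K\"unneth formula, $H^q(\mathcal Q)=0$ in these degrees. The same is true of $\LL^{d-e_i}$ by the second induction, and hence of $\LL^d$.

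(ii) Suppose first that one entry of $d$ is zero, and forget that point. The quotients in Lemma \ref{lem:forget}(b) have all their exponents negative, so they have cohomology only in degree $n-4$. Hence $\LL^d$ has cohomology only in degree $n-3$.

It remains to show that if the statement holds for a vector $d$ with $d_1\le0$ and $d_2,\dots,d_n<0$, then it holds for $d-e_1$. Apply Lemma \ref{lem:shell} with $i=1$. The first factor of \eqref{eq:piece} has all its exponents negative. In the second factor all exponents are negative except the one at $*$, which is zero. Each factor thus has cohomology only in its top degree, and $\mathcal Q$ has cohomology only in degree $n-4$. For $q\le n-4$, both ends of the exact sequence
\[
H^{q-1}(\mathcal Q)\to H^q(\LL^{d-e_1})\to H^q(\LL^d)
\]
vanish, and so does the middle term.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

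We write $R_{n,d}$ and $S_{n,d}$ for the graded pieces of degree $d$. In \S\S\ref{sec:koszul}--\ref{sec:all} we prove that the map $\phi$ of \eqref{eq:phi} is an isomorphism, by induction on $n$. For $n=3$, it identifies two polynomial rings in three variables. So let $n\ge4$, and assume that $R_{n-1}\cong S_{n-1}$.

\subsection{The Koszul complex}\label{sec:koszul}

\begin{lemma}\label{lem:koszul}
Let $d\in\NN^n$ and $i\in[n]$.
\begin{enumerate}
\item[(a)] If $d_i\ge1$, the multiplication map $V_i\otimes S_{n,d-e_i}\to S_{n,d}$ is surjective.
\item[(b)] If $d_i\ge2$, its kernel is the image of the Koszul map $\bigwedge^2V_i\otimes S_{n,d-2e_i}\to V_i\otimes S_{n,d-e_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $V_i\otimes\Oo\to\LL_i$ is surjective by \S\ref{sec:sections}. So the Koszul complex with terms
\[
K_r=\textstyle\bigwedge^rV_i\otimes\LL^{d-re_i},\qquad r\ge0,
\]
is exact. Let $N_r\subset K_r$ be the kernel of the differential, with $N_0=K_0$. We have exact sequences
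\[
0\to N_{r+1}\to K_{r+1}\to N_r\to0 .
\]
The complex of global sections is exact at $K_r$ provided that $H^1(N_{r+1})=0$.

Suppose $d_i\ge r+1$, and let $q\geq1$. The exponent of $\LL_i$ in $K_{r+1+q}$ is at least $-q$, and the other exponents are nonnegative. By Proposition \ref{prop:van}(i), $H^q(K_{r+1+q})=0$. We obtain injections
\[
H^1(N_{r+1})\hookrightarrow H^2(N_{r+2})\hookrightarrow H^3(N_{r+3})\hookrightarrow\cdots,
\]
and these groups are eventually zero. The cases $r=0$ and $r=1$ give (a) and (b).
\end{proof}

By part (a), $\phi$ is surjective.

\subsection{Degree at most one at the last point}\label{sec:low}
We claim that $\phi$ is bijective in degree $(d,\nu)$, for $d\in\NN^{n-1}$ and $\nu\in\{0,1\}$. The quotients in Lemma \ref{lem:forget}(a) have no higher cohomology, by Proposition \ref{prop:van}(i). Since $R_{n-1}\cong S_{n-1}$, it follows that
\begin{equation}\label{eq:count}
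\dim S_{n,(d,\nu)}=c_\nu\dim R_{n-1,d}+\sum_{j=1}^{n-1}\sum_{m=1}^{d_j}\dim R_{n-1,d-me_j}.
\end{equation}
As $\phi$ is surjective, it suffices to show that $\dim R_{n,(d,\nu)}$ is at most the right side of \eqref{eq:count}.

Let $R'$ be the image of the homomorphism $R_{n-1}\to R_n$ that sends each $u^i_{jk}$ to the element with the same name. For each $j<n$, choose $j'\in[n-1]\setminus\{j\}$, and put
\[
x_j=u^j_{nj'}\in V_j,\qquad y_j=u^n_{jj'}\in V_n .
\]
The part of $R_n$ with $\nu=0$ is generated over $R'$ by the $x_j$. For distinct $i,j<n$, the relation $u^i_{nj}u^j_{ni}=b_{ij}$ reads
\[
(x_i-u^i_{ji'})(x_j-u^j_{ij'})=b_{ij},
\]
and $b_{ij}\in R'$ because $n\geq4$. Thus $x_ix_j\in R'x_i+R'x_j+R'$. By induction on the degree in the $x_j$,
\begin{equation}\label{eq:span0}
\bigoplus_dR_{n,(d,0)}=R'+\sum_{j<n}\sum_{m\ge1}R'x_j^m .
\end{equation}

The part with $\nu=1$ is the product of \eqref{eq:span0} with $V_n$. For distinct $j,k,l<n$, the relation $u^j_{kn}u^n_{kj}=u^j_{ln}u^n_{lj}$ gives
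\[
x_j\,u^n_{kl}=u^j_{kj'}u^n_{kj}-u^j_{lj'}u^n_{lj}\in R'V_n .
\]
The space $V_n$ is spanned by $y_j$ and the $u^n_{kl}$ with $k,l\ne j$. Hence $x_j^mV_n\subset\kk\,x_j^my_j+R'x_j^{m-1}V_n$ for $m\geq1$. By induction on $m$,
\begin{equation}\label{eq:span1}
\bigoplus_dR_{n,(d,1)}=R'V_n+\sum_{j<n}\sum_{m\ge1}R'x_j^my_j .
\end{equation}
Since $\dim V_n=n-2=c_1$, taking homogeneous components in \eqref{eq:span0} and \eqref{eq:span1} gives the required bound.

\subsection{All degrees}\label{sec:all}
Fix $d\in\NN^{n-1}$. We show by induction on $m$ that $\phi$ is bijective in degree $(d,m)$. By \S\ref{sec:low}, we may assume $m\ge2$. Since $R_n$ is commutative and generated by the $V_i$, the space $R_{n,(d,m)}$ is a quotient of the cokernel of the Koszul map
\[
\textstyle\bigwedge^2V_n\otimes R_{n,(d,m-2)}\longrightarrow V_n\otimes R_{n,(d,m-1)} .
\]
By induction and Lemma \ref{lem:koszul}, this cokernel maps isomorphically to $S_{n,(d,m)}$. So $R_{n,(d,m)}$ does too. This proves part (a) of the theorem.

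\subsection{The resolution}\label{sec:resolution}
The variety $T_n$ is smooth and irreducible of dimension $2n-3$. Its points are stable curves $(C,P_1,\dots,P_n)$ together with a tangent vector $v_i$, possibly zero, at each $P_i$. We have
\[
H^q(T_n,\Oo_{T_n})=\bigoplus_{d\ge0}H^q(\M{n},\LL^d).
\]
For $q=0$ this is $S_n\cong R_n$. So $B_n$ is integral and normal, and there is a morphism $\rho\colon T_n\to B_n$ with $\rho_*\Oo_{T_n}=\Oo_{B_n}$. For $q>0$ the group vanishes by Proposition \ref{prop:van}(i), so $R^q\rho_*\Oo_{T_n}=0$. Because $V_i$ generates $\LL_i$, the map $T_n\to\M{n}\times B_n$ is a closed immersion. Hence $\rho$ is projective, and its fiber over the origin is the zero section.

Stratify $T_n$ by the dual tree of $C$ and the set $I=\{i: v_i=0\}$. The codimension of a stratum is the number of nodes plus $|I|$.

\begin{lemma}\label{lem:inj}
The map $\rho$ is injective on each stratum of codimension at most $3$.
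\end{lemma}

\begin{proof}
Fix such a stratum. For $i\notin I$, equation \eqref{eq:coord} shows that the image of a point under $\rho$ determines the component $C_i$, its special points, and $v_i$. On any other component, every special point is a node or is indexed by $I$. Such a component has only three special points, and so has no moduli.
\end{proof}

In particular $\rho$ is generically finite. As $\rho_*\Oo_{T_n}=\Oo_{B_n}$, it is birational, and $\dim B_n=2n-3$. The canonical bundle $\omega_{T_n}$ is the pullback of $\omega_{\M{n}}\otimes\LL^{(1,\dots,1)}$. Therefore
\[
H^q(T_n,\omega_{T_n})=\bigoplus_{d\geq(1,\dots,1)}H^q(\M{n},\omega_{\M{n}}\otimes\LL^d),
\]
which vanishes for $q>0$ by Serre duality and Proposition \ref{prop:van}(ii). This proves part (c).

\subsection{Depth and multiplicity}
Let $\mathfrak m\subset R_n$ be the ideal of the origin. Since $R\rho_*\Oo_{T_n}=\Oo_{B_n}$, the local cohomology of $R_n$ at $\mathfrak m$ is the cohomology of $\Oo_{T_n}$ with supports in the zero section. The local cohomology sheaves of $\Oo_{T_n}$ along the zero section vanish except in degree $n$, where one obtains $\bigoplus_{d\le(-1,\dots,-1)}\LL^d$. Thus
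\[
H^q_{\mathfrak m}(R_n)\cong\bigoplus_{d\le(-1,\dots,-1)}H^{q-n}(\M{n},\LL^d).
\]
By Proposition \ref{prop:van}(ii), this is zero unless $q=2n-3$. So the graded ring $R_n$ is Cohen--Macaulay.

By part (a) and Proposition \ref{prop:van}(i), the multigraded Hilbert series of $R_n$ is \eqref{eq:Lee}. Setting every $t_i$ equal to $t$ gives
\begin{equation}\label{eq:hilb}
\frac{\big(1+(n-1)t\big)^{n-3}}{(1-t)^{2n-3}}.
\end{equation}
Since $R_n$ is generated in degree one, its multiplicity is the value $n^{n-3}$ of the numerator at $t=1$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The equations \eqref{eq:Rim} have integer coefficients, and \eqref{eq:hilb} does not depend on the characteristic. So the scheme that they define over $\ZZ$ is flat, with geometrically normal Cohen--Macaulay fibers.
\end{remark}

\section{The Corollaries}\label{sec:cor}

\subsection{Divisors on $B_n$}

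\begin{corx}\label{cor:small}
The map $\rho$ restricts to an isomorphism between open subsets of $T_n$ and $B_n$ whose complements have codimension at least $4$. In particular, $\Cl(B_n)\cong\Pic(\M{n})$ is free of rank $2^{n-1}-\binom n2-1$. For $n\geq4$, the variety $B_n$ is not $\mathbb Q$-Gorenstein.
\end{corx}

\begin{proof}
Let $U\subset T_n$ be the union of the strata of codimension at most $3$. It is open, and $\rho|_U$ is quasi-finite by Lemma \ref{lem:inj}. As $\rho$ is birational and $B_n$ is normal, $\rho|_U$ is an open immersion by Zariski's main theorem. The complement of $\rho(U)$ lies in $\rho(T_n\setminus U)$, so it has codimension at least $4$. Hence $\Cl(B_n)\cong\Cl(T_n)\cong\Pic(\M{n})$, and this group is computed in \cite{Keel}.

If a positive multiple of $K_{B_n}$ were Cartier, then $K_{T_n}$ would have degree zero on every curve in the zero section. But by \eqref{eq:compare}, its degree on a general fiber of $\pi$ is $-2+(n-1)+(n-3)=2n-6$.
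\end{proof}

\subsection{Moduli of curves}
To allow marked points at the singularities, we need the fiber powers of the miniversal family.

\begin{lemma}\label{lem:power}
For $n\geq 3$ and $r\ge0$, the $r$-fold fiber product of $\Spec\Aa_n$ over $B_n$ is integral, normal and Cohen--Macaulay. In characteristic zero it has rational singularities.
\end{lemma}

\begin{proof}
Let $E$ be the $r$-fold tensor power of $\Aa_n$ over $R_n$. Define a graded map of $R_n$-algebras $E\to R_{n+r}$ by sending the element $x_i$ of the $l$-th factor to $u^i_{n+l,\,i+1}$, where $i+1$ is taken modulo $n$. This is well defined, because $F_{ij}$ is sent to $u^i_{n+l,j}u^j_{n+l,i}-b_{ij}=0$. The image is the subring $E'$ generated by $V_1,\dots,V_n$. This is the sum of the graded pieces of $R_{n+r}$ with $d_{n+1}=\dots=d_{n+r}=0$.

By Lemma \ref{lem:free}, the Hilbert series of $E$ is that of $R_n$ multiplied by $\big(1+\sum_{i\le n}t_i/(1-t_i)\big)^r$. By \eqref{eq:Lee} for $n+r$ points, this is also the Hilbert series of $E'$. So $E\cong E'$ is the ring of invariants of a torus acting on $R_{n+r}$. It is therefore a normal domain. In characteristic zero it has rational singularities, by Boutot's theorem that this property passes to reductive quotients \cite{Boutot}.

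Finally, $E$ is flat over the Cohen--Macaulay ring $R_n$. Its fiber over the origin is a product of reduced curves, which is Cohen--Macaulay. So the graded ring $E$ is Cohen--Macaulay.
\end{proof}

For the node, with miniversal family $xy=b$, the same conclusions hold, because the fiber powers are normal toric varieties.

Following \cite{Smyth}, let $\Uu_{g,r}$ be the algebraic stack of proper, connected, reduced curves of arithmetic genus $g$ with $r$ marked points. The marked points may coincide, and may lie at singular points.

\begin{corx}\label{cor:stack}
The stack $\Uu_{g,r}$ is normal and Cohen--Macaulay at every point $(C,P_1,\dots,P_r)$ for which $C$ is seminormal. In characteristic zero it has rational singularities at these points.
\end{corx}

\begin{proof}
Let $Q_1,\dots,Q_s$ be the singular points of $C$. Suppose that $Q_l$ has $n_l$ branches and supports $r_l$ of the marked points. The map from deformations of $C$ to deformations of the germs $(C,Q_l)$ is smooth, since the obstructions lie in the second cohomology group of the tangent sheaf of a curve. Sections through smooth points deform without obstruction, and sections through $Q_l$ depend only on the deformation of the germ at $Q_l$.

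By Proposition \ref{prop:versal}, a versal base for the germ at $Q_l$ with its $r_l$ sections is the $r_l$-fold fiber power of the miniversal family of the rational $n_l$-fold point. So, up to smooth factors, a versal base for the pointed curve is formally isomorphic to the product of these fiber powers. The three properties in the statement are preserved by products. They depend only on the completed local ring, and are unaffected by smooth factors. Now apply Lemma \ref{lem:power}.
\end{proof}

A \emph{modular compactification} of $M_{0,r}$ is a proper open substack of the irreducible component of $\Uu_{0,r}$ that contains $M_{0,r}$ \cite{Smyth}.

\begin{corx}\label{cor:genus0}
The stack $\Uu_{0,r}$, and every modular compactification of $M_{0,r}$, is normal and Cohen--Macaulay. In characteristic zero they have rational singularities.
\end{corx}

\begin{proof}
Let $C$ be a proper, connected, reduced curve. Its arithmetic genus is a sum of nonnegative terms: the genera of the components of its normalization, the first Betti number of the incidence graph of components and singular points, and the numbers $\delta(Q)-n(Q)+1$. Here $\delta(Q)$ is the delta invariant of the singular point $Q$, and $n(Q)$ is its number of branches.

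If the genus is zero, then $\delta(Q)=n(Q)-1$ for every $Q$. The local ring at $Q$ then consists of all functions on the normalization that take the same value at the points over $Q$. So $C$ is seminormal, and Corollary \ref{cor:stack} applies at every point of $\Uu_{0,r}$. The irreducible components of a normal stack are open, so every modular compactification is open in $\Uu_{0,r}$.
\end{proof}

\subsection{Hilbert schemes}

\begin{corx}\label{cor:hilb}
Let $X$ be a smooth projective variety with globally generated tangent bundle. Let $C\subset X$ be a connected reduced curve of arithmetic genus zero. Then the Hilbert scheme of $X$ is normal and Cohen--Macaulay at $[C]$. In characteristic zero it has rational singularities there.
\end{corx}

\begin{proof}
The bundle $\mathcal T_X|_C$ is a quotient of a trivial bundle, and $H^1(C,\Oo_C)=0$. So $H^1(C,\mathcal T_X|_C)=0$. Hence a map to $X$ from an infinitesimal deformation of $C$, deforming the inclusion, extends to any further infinitesimal deformation. Such an extension is again a closed immersion. The map from the Hilbert scheme to $\Uu_{0,0}$, defined near $[C]$, is therefore smooth at $[C]$, and Corollary \ref{cor:genus0} applies.
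\end{proof}

This covers all reduced degenerations of rational normal curves. It also covers the trees of projective lines in $(\PP^1)^n$ that occur in \cite{CS} as degenerations of the diagonal.

\section{Examples}\label{sec:examples}

\subsection{Four branches}
On $\M{4}\cong\PP^1$ we have $\LL^d\cong\Oo(d_1+\dots+d_4)$. So $S_4$ is the coordinate ring of the variety of $2\times4$ matrices of rank at most one, and Theorem \ref{thm:main} recovers the cone over $\PP^1\times\PP^3$. It has dimension $5$ and multiplicity $4$. Its resolution $T_4$ is the total space of $\Oo_{\PP^1}(-1)^{\oplus4}$.

\subsection{Five branches}
The variety $B_5\subset\mathbb A^{15}$ is cut out by $20$ quadrics. It has dimension $7$, multiplicity $25$ and class group $\ZZ^5$. The fiber of $\rho$ over the origin is the quintic del Pezzo surface $\M{5}$.

On this surface $\omega\otimes\LL_1\otimes\LL_2\cong\Oo(\delta_{\{1,2\}})$, and so
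\[
H^2(\M{5},\LL_1^{-1}\otimes\LL_2^{-1})\neq0 .
\]
Thus Proposition \ref{prop:van}(i) does not extend to several negative exponents, with $-d_n$ replaced by the sum of their absolute values. This is why the Koszul complex in \S\ref{sec:koszul} is taken for one cotangent line at a time.

\section{Questions}\label{sec:questions}

By \eqref{eq:Lee}, the ring $R_n$ has the same multigraded Hilbert series as a polynomial ring in $n$ variables over $A_0^{\otimes(n-3)}$. The latter ring is defined by quadratic monomials, and so is Koszul.

\begin{question}
Is $R_n$ a Koszul algebra for every $n$?
\end{question}

Corollary \ref{cor:genus0} treats all reduced curves of genus zero. In genus one, Corollary \ref{cor:stack} treats the seminormal curves and \cite{LP} treats the elliptic $n$-fold points. There remain the singularities obtained by adding transverse lines to an elliptic $n$-fold point.

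\begin{question}
Is $\Uu_{1,r}$ normal and Cohen--Macaulay?
\end{question}

\end{document}
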